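\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pw}{PW_b^2(g,\R)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rp}{Re}

\title[The Nyquist rate for Wilson spaces]{Sampling at the Nyquist rate in Wilson spaces of variable bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the sampling theorem of Andreolli and Gr\"ochenig for spaces of variable bandwidth defined by truncated Wilson expansions. We prove a maximum gap theorem with the Nyquist constant, which is exactly optimal for an infinite family of windows. For Lipschitz windows supported in $[-1/2,1/2]$ we also remove the maximum over neighboring bandwidths, so that the sufficient condition meets the necessary density up to an additive squared logarithm. For continuous windows with mild decay we characterize all local sampling rates that guarantee stable sampling in the limit of large bandwidth.
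\end{abstract}

\maketitle

\section{Introduction}

A function with spectrum in $[-b,b]$ is stably determined by its values on any separated set with gaps at most $\delta<1/(2b)$, and no set of density less than $2b$ has this property. From a model of variable bandwidth one expects a local form of this law, with the same constant on both sides. Andreolli and Gr\"ochenig \cite{AG} proposed a model based on Wilson bases and proved a necessary and a sufficient condition for sampling. The two conditions differ by a factor that depends on the window and on the oscillation of the bandwidth. Our aim is to remove this factor.

\vspace{2mm}

\textbf{The model.} A \emph{window} is a continuous, real-valued, even function $g$ such that $|g(x)|\le C(1+|x|)^{-1-\epsilon}$ for some $C,\epsilon>0$, and such that the non-zero functions among
\[
\psi_{n,l}(x)=c_l\big(e^{2\pi ilx}+(-1)^{l+n}e^{-2\pi ilx}\big)\,g(x-n/2),\qquad n\in\Z,\ l\ge0,
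\]
form an orthonormal basis of $L^2(\R)$ \cite{DJJ}. Here $c_0=1/2$ and $c_l=1/\sqrt2$ for $l\ge1$. For a bounded sequence $b$ of non-negative integers, $\pw$ is the closed span of the $\psi_{n,l}$ with $l\le b(n)$. A set $\Lambda\subset\R$ is a \emph{set of sampling} if $\sum_{\lambda\in\Lambda}|f(\lambda)|^2\asymp\|f\|_2^2$ on this space.

By \cite[Theorem 1.1]{AG}, if $b\ge1$, the lower Beurling density of a set of sampling satisfies
\begin{equation}\label{eq:nec}
D^-(\Lambda)\ge1+\overline b,\qquad \overline b=\liminf_{r\to\infty}\inf_{x\in\R}\frac1{2r}\sum_{|n/2-x|\le r}b(n).
\end{equation}
For constant $b$ this bound is $2b+1$. The main theorem \cite[Theorem 1.2]{AG} concerns $g\in\mathcal C^1$ with $\supp g\subseteq[-m,m]$. Suppose that the gaps of $\Lambda$ in $[k/2,(k+1)/2]$ are at most $\delta_{k/2}$, and that the first and last points lie within $\delta_{k/2}/2$ of the ends. The sufficient condition is then
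\begin{equation}\label{eq:AG}
\delta_{k/2}<\frac{\pi}{D\mu_{k/2}},\qquad
\mu_{k/2}=\max_{k-2m<n<k+2m+1}\big(b(n)+1\big),
\end{equation}
where $D=4m\max\{2\pi\|g\|_\infty,\|g'\|_\infty\}$. Compared with \eqref{eq:nec} there are two losses. The factor $D/\pi$ stands in place of $2$, and a maximum over neighbors stands in place of $b(n)$.

\vspace{2mm}

\textbf{Results.} Let $Z\varphi(t,\omega)=\sum_k\varphi(t+k)e^{-2\pi ik\omega}$ be the Zak transform, and set
\[
\Phi_\varphi(t,\omega)=\tfrac12\big(|Z\varphi(t,\omega)|^2+|Z\varphi(t-\tfrac12,\omega)|^2\big).
\]
The first theorem removes the first loss.

\begin{theorem}[Sharp maximum gap condition]\label{thm:A}
Let $g$ be a Lipschitz window with compact support. Define
\[
\kappa=\tfrac1\pi\|\Phi_{g'}\|_\infty^{1/2},\qquad b^*(x)=\max\{b(n):g(x-n/2)\ne0\},\qquad \rho=2b^*+\kappa .
\]
Let $(\lambda_j)_{j\in\Z}$ be increasing, with $\lambda_j\to\pm\infty$ as $j\to\pm\infty$, and assume that
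\begin{equation}\label{eq:gap}
\gamma:=\sup_j\int_{\lambda_j}^{\lambda_{j+1}}\rho(x)\,dx<1 .
\end{equation}
Then, with $w_j=\frac12\int_{\lambda_{j-1}}^{\lambda_{j+1}}\rho$, every $f\in\pw$ satisfies
\begin{equation}\label{eq:weighted}
(1-\gamma)^2\int_\R|f|^2\rho\le\sum_jw_j|f(\lambda_j)|^2\le(1+\gamma)^2\int_\R|f|^2\rho .
\end{equation}
If the sequence is separated, it is a set of sampling.
\end{theorem}

The factor $2$ in $\rho$ is optimal for every window, by \eqref{eq:nec}. For $g(x)=\sqrt2\cos(\pi qx)\chi_{[-1/2,1/2]}(x)$ with odd $q\ge1$ we have $\kappa=q$, and for every constant $b$ there is an arithmetic progression with $\gamma=1$ that is not a set of sampling (Example \ref{ex}). For these windows, therefore, $\kappa$ cannot be lowered either. The simulations in \cite{AG} use $q=1$. For this window and constant $b$, condition \eqref{eq:AG} asks for more than $4\sqrt2\,(b+1)$ samples per unit length, whereas \eqref{eq:gap} asks for more than $2b+1$, which is exactly the necessary density.

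The second theorem removes both losses for short windows. Write $I_n=[\frac n2-\frac14,\frac n2+\frac14]$.

\begin{theorem}[Sampling at the rate $2b(n)$]\label{thm:B}
Let $g$ be a Lipschitz window with $\supp g\subseteq[-1/2,1/2]$. There are a constant $C$ and a finite union $G$ of intervals, both depending only on $g$, such that the sets $G+n/2$, $n\in\Z$, tile $\R$ and the following holds. Let $B\ge\max\{2,\sup b\}$, and let $\Lambda$ be separated. If, for every $n$, the components of $(G+n/2)\setminus\Lambda$ have length at most
\[
\frac1{2b(n)+C\log^2B},
\]
then $\Lambda$ is a set of sampling for $\pw$. If $g$ has no zeros in $I_0$, one can take $G=I_0$.
\end{theorem}

No regularity of $b$ is assumed. The hypothesis can be met with at most $b(n)+\frac C2\log^2B$ points in $G+n/2$, and hence with $D^-(\Lambda)\le\overline b+C\log^2B$.

For a general window we determine all admissible sampling rates when the bandwidth is large. Fix a bounded profile $\beta:\Z\to[0,\infty)$ and put $b_N=\lfloor N\beta\rfloor$. A \emph{rate} is a bounded function $\nu:\R\to[0,\infty)$ that is constant on the intervals $[i/r,(i+1)/r)$, $i\in\Z$, for some $r\in\N$. A sequence of sets $(\Lambda_N)$ \emph{exceeds} $\nu$ if there are $c,R,\epsilon>0$ such that, for all large $N$, the set $\Lambda_N$ is $c/N$-separated and
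\[
\#(\Lambda_N\cap I)\ge2R\,\big(\inf_I\nu+\epsilon\big)\quad\text{for every open interval $I$ of length }R/N .
\]
Thus the local density of $\Lambda_N$ lies above $2N\nu$. We call $(\Lambda_N)$ \emph{uniformly sampling} if $N^{-1}\sum_{\lambda\in\Lambda_N}|f(\lambda)|^2\asymp\|f\|_2^2$ on $PW^2_{b_N}(g,\R)$ for all large $N$, with constants independent of $N$.

\begin{theorem}[Characterization of sampling rates]\label{thm:C}
Let $g$ be any window and $\nu$ a rate. Let $W_\xi$ be the closed span of $\{\psi_{n,l}:\beta(n)>\xi,\ l\ge0\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every sequence that exceeds $\nu$ is uniformly sampling.
\item[(ii)] For all real $\xi>\xi'$ there is $a>0$ such that $\|f\chi_{\{\nu>\xi'\}}\|_2\ge a\|f\|_2$ for all $f\in W_\xi$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
{\rm(a)} If $\Rp Zg$ has no zeros in $I_0\times[0,1]$, then the rate that equals $\beta(n)$ in the interior of $I_n$ satisfies {\rm(i)}.

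{\rm(b)} If $g$ has compact support and $\epsilon>0$, there are $L\in\N$ and a rate $\nu$ satisfying {\rm(i)} such that
\[
\sum_{n=iL}^{(i+1)L-1}\int_{I_n}2\nu\le\sum_{n=iL}^{(i+1)L-1}\big(\beta(n)+\epsilon\big)\qquad\text{for all }i\in\Z .
\]
\end{corollary}

Since $1+\overline{b_N}=N\overline\beta+O(1)$, local density conditions come arbitrarily close to \eqref{eq:nec}, to leading order in $N$, for every compactly supported window.

\vspace{2mm}

\textbf{Related work.} The closest result is \eqref{eq:AG}. The paper \cite{AG} also reports a different sufficient condition for windows with support close to $[-1/2,1/2]$, and refers to the thesis \cite{An} for this and for related models. We know these variants only from their description in \cite{AG}. Gap and density theorems for the Sturm--Liouville model of variable bandwidth are proved in \cite{GK}. Bownik and van Velthoven \cite{BV} showed that sets of sampling arbitrarily close to the critical density \emph{exist} in very general reproducing kernel Hilbert spaces. Our theorems answer a different question, since they apply to \emph{every} set that satisfies a geometric condition.

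Theorem \ref{thm:A} combines a sharp weighted Bernstein inequality with the adaptive weights method of \cite{Gr,FG}, which is also the method of \cite{AG}. The folding and Zak transform computations in Section \ref{sec:prel} are standard for Wilson bases and go back to \cite{DJJ}. For Theorems \ref{thm:B} and \ref{thm:C} we regard the folded problem as one of multichannel sampling. Such problems have been studied for time-invariant channels in \cite{VB,FGC}; here both the mixing matrix and the sampling rates vary in time. We localize by means of the polynomials that Newman \cite{Ne} introduced to approximate $|x|$.

\vspace{2mm}

\textbf{Outlook.} We do not know whether $\log^2B$ in Theorem \ref{thm:B} can be replaced by a constant. For windows of longer support we remove the maximum over neighbors only in the asymptotic sense of Corollary \ref{cor}.

Section \ref{sec:prel} collects the tools, and Section \ref{sec:A} proves Theorem \ref{thm:A}. Section \ref{sec:loc} contains the localization lemma. It is applied to Theorem \ref{thm:B} in Section \ref{sec:B} and to Theorem \ref{thm:C} in Section \ref{sec:C}.

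\section{Preliminaries}\label{sec:prel}

Let $\T=\R/\Z$. We write $|\cdot|$ for the norm of $\ell^2(\Z)$ and $v_T$ for the restriction of $v\in\ell^2(\Z)$ to $T\subseteq\Z$. For scalar or $\ell^2$-valued functions on $\T$, the $L^2$-norms over $\T$ and over $E\subseteq\T$ are $\|\cdot\|$ and $\|\cdot\|_E$. A polynomial on $\T$ means a trigonometric polynomial, and $\Pi_y$ is the orthogonal projection onto the frequencies $|k|>y$.

Put $x_j(t)=j/2+(-1)^jt$, so that $x_j$ maps $I_0$ onto $I_j$. To a function $\varphi$ we attach the matrices
\[
U_\varphi(t)_{jn}=2^{-1/2}(-1)^{jn}\varphi\big(x_j(t)-n/2\big),\qquad j,n\in\Z,\ t\in I_0,
\]
and we abbreviate $U=U_g$. Let $(Jv)_n=(-1)^nv_n$.

\begin{lemma}\label{lem:zak}
Let $g$ be a window.
\begin{enumerate}
\item[(i)] $U(t)$ is an isometry of $\ell^2(\Z)$ for every $t\in I_0$.
\item[(ii)] If $g$ is Lipschitz with compact support, then $\|U_{g'}(t)\|\le\pi\kappa$ for almost all $t$.
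\item[(iii)] If $\Rp Zg$ has no zeros in $I_0\times[0,1]$, there is $a>0$ such that $|\langle U(t)v,Jv\rangle|\ge a|v|^2$ for all $t\in I_0$ and $v\in\ell^2(\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be $g$ or $g'$. Since $\varphi$ is real and even or odd, $Z\varphi(-t,\omega)=\pm\overline{Z\varphi(t,\omega)}$. Write $\alpha_0=Z\varphi(t,\omega)$ and $\alpha_1=Z\varphi(t-\frac12,\omega)$, and let $E,O$ be the Fourier series of $(v_{2k})_k$ and $(v_{2k+1})_k$. The even and the odd entries of $\sqrt2\,U_\varphi(t)v$ have the Fourier series
\[
\alpha_0E+\alpha_1O\qquad\text{and}\qquad\pm(\overline{\alpha_1}E-\overline{\alpha_0}O).
\]
The mixed terms cancel when we add the squared moduli, so
\[
|U_\varphi(t)v|^2=\int_0^1\Phi_\varphi(t,\omega)\big(|E|^2+|O|^2\big)\,d\omega .
\]
This proves (ii). A window satisfies
\begin{equation}\label{eq:window}
\sum_ng(x-k-n/2)\,g(x-n/2)=2\delta_{k0}\qquad(k\in\Z),
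\end{equation}
see \cite[Theorem 2.1]{AG}; by continuity this holds for all $x$. Hence $\Phi_g=1$, which is (i). Finally, the same Fourier series give $\sqrt2\,\Rp\langle U(t)v,Jv\rangle=\int_0^1\Rp Zg(t,\omega)\,(|E|^2+|O|^2)\,d\omega$, and (iii) follows by continuity of $Zg$.
\end{proof}

Suppose that $P=(P_n)\in L^2(\T,\ell^2)$ satisfies, for one sign $\varepsilon=\pm1$,
\begin{equation}\label{eq:sym}
P_n(\tfrac12-x)=\varepsilon(-1)^nP_n(x)\qquad(n\in\Z).
\end{equation}
Then $P_n(x_j(t))=\varepsilon^j(-1)^{jn}P_n(t)$. Therefore $f=\sum_nP_n\,\varphi(\cdot-n/2)$ satisfies
\begin{equation}\label{eq:fold}
f(x_j(t))=\sqrt2\,\varepsilon^j\big(U_\varphi(t)P(t)\big)_j,\qquad\|f\|_2^2=2\int_{I_0}|U_\varphi(t)P(t)|^2dt .
\end{equation}
In particular $\|f\|_2=\|P\|$ when $\varphi=g$. The space $\pw$ consists of these functions with $\varphi=g$, $\varepsilon=1$ and $\deg P_n\le b(n)$. The space $W_\xi$ consists of those with $\varphi=g$, $\varepsilon=1$ and $P_n=0$ whenever $\beta(n)\le\xi$.

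For $r\in4\N$, an \emph{$r$-arc} is one of the $r/2$ intervals $[i/r,(i+1)/r]\subset I_0$. Let
\[
\omega_r(k)=\sup\{|g(x)-g(y)|:x,y\in I_k,\ |x-y|\le1/r\}.
\]
If $t,t_0$ lie in the same $r$-arc, then
\begin{equation}\label{eq:osc}
|U(t)_{jn}-U(t_0)_{jn}|\le\omega_r(j-n),\qquad\text{and}\qquad\lim_{r\to\infty}\|\omega_r\|_{\ell^1}=0
\end{equation}
by dominated convergence. In particular $U$ is continuous in operator norm.

We use Wirtinger's inequalities on an interval of length $\ell$: one has $\|u\|_2\le\frac{2\ell}\pi\|u'\|_2$ if $u$ vanishes at one end, and $\|u\|_2\le\frac\ell\pi\|u'\|_2$ if it vanishes at both. A polynomial $u$ of degree at most $d$ satisfies $\|u'\|\le2\pi d\|u\|$ and $\|u\|_\infty^2\le(2d+1)\|u\|^2$. On every arc $I\subset\T$,
\begin{equation}\label{eq:sob}
\sup_I|u|^2\le|I|^{-1}\|u\|_I^2+2\|u\|_I\|u'\|_I .
\end{equation}

For a finite set $X\subset\T$ and a given $N$, put $[u]_X^2=N^{-1}\sum_{t\in X}|u(t)|^2$. Suppose that $X$ is $c/N$-separated and $\deg u\le c'N$, and let $X^+$ be the $c/(2N)$-neighborhood of $X$. Summing \eqref{eq:sob} gives
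\begin{equation}\label{eq:upper}
[u]_X^2\le C(c,c')\,\|u\|_{X^+}\|u\| .
\end{equation}
On $I_j$ we have $|f|\le\sum_n\|g\|_{L^\infty(I_{j-n})}|P_n|$. So \eqref{eq:upper} and Young's inequality yield $N^{-1}\sum_{\lambda\in\Lambda}|f(\lambda)|^2\le C\|f\|_2^2$ on $\pw$ whenever $\Lambda$ is $c/N$-separated and $b\le c'N$. Thus only the lower sampling inequalities in Theorems \ref{thm:B} and \ref{thm:C} require proof.

For Theorem \ref{thm:C} we also need the periodic form of Beurling's sampling theorem, due to Ortega-Cerd\`a and Saludes.

\begin{theorem}[\cite{OS}]\label{thm:OS}
Let $c,R,h>0$ and $\xi\ge0$. There are $C$ and $N_0$ with the following property. If $N\ge N_0$ and $X\subset\T$ is $c/N$-separated, with at least $2R(\xi+h)$ points in every open arc of length $R/N$, then $\|u\|\le C[u]_X$ for all polynomials $u$ of degree at most $N\xi$.
\end{theorem}

The statement in \cite{OS} is that a separated triangular family of supercritical lower density satisfies the Marcinkiewicz--Zygmund inequalities. Uniformity in $X$ follows, because a sequence of counterexamples with $N\to\infty$ can be completed by fine equispaced sets to such a family.

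\section{A sharp sufficient condition for sampling}\label{sec:A}

In this section $g$, $b^*$, $\kappa$ and $\rho$ are as in Theorem \ref{thm:A}. The main point is that the local bandwidth can be put into Bernstein's inequality without any loss.

\begin{lemma}[Weighted Bernstein inequality]\label{lem:bern}
Every $f\in\pw$ satisfies
\[
\int_\R\frac{|f'|^2}\rho\le\pi^2\int_\R|f|^2\rho .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Level sets of $b^*$.} Let $u=\sum_nQ_ng(\cdot-n/2)$, where $Q$ satisfies \eqref{eq:sym} with either sign. On the set $\{b^*\le s\}$ only the terms with $b(n)\le s$ contribute. By \eqref{eq:fold}, applied to the sum of these terms,
\begin{equation}\label{eq:level}
\int_{\{b^*\le s\}}|u|^2\le\sum_{b(n)\le s}\|Q_n\|^2,\qquad\text{and hence}\qquad\int_{\{b^*>s\}}|u|^2\ge\sum_{b(n)>s}\|Q_n\|^2 .
\end{equation}

\textbf{Step 2. The derivative.} Write $f=\sum_nP_ng(\cdot-n/2)$. Then $f'=f_1+f_2$ with
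\[
f_1=\sum_nP_n'\,g(\cdot-n/2),\qquad f_2=\sum_nP_n\,g'(\cdot-n/2).
\]
The sequence $P'$ satisfies \eqref{eq:sym} with $\varepsilon=-1$. Also $f_1=0$ where $b^*=0$, and we read $0/0$ as $0$. Integrate the first inequality in \eqref{eq:level} for $u=f_1$ against $s^{-2}ds$, and the second for $u=f$ against $ds$, both over $(0,\infty)$. We obtain
\[
\int\frac{|f_1|^2}{b^*}\le\sum_{b(n)>0}\frac{\|P_n'\|^2}{b(n)}\le4\pi^2\sum_nb(n)\|P_n\|^2\le4\pi^2\int b^*|f|^2 .
\]
By Lemma \ref{lem:zak}(ii) and \eqref{eq:fold}, $\|f_2\|_2\le\pi\kappa\|f\|_2$. The pointwise Cauchy--Schwarz inequality now gives
\[
\int\frac{|f_1+f_2|^2}{2b^*+\kappa}\le\int\frac{|f_1|^2}{2b^*}+\int\frac{|f_2|^2}\kappa\le\pi^2\int(2b^*+\kappa)|f|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Introduce the variable $y(x)=\int_0^x\rho$, and put $F(y(x))=f(x)$ and $y_j=y(\lambda_j)$. Then $\|F\|_2^2=\int|f|^2\rho$, and Lemma \ref{lem:bern} says that $\|F'\|_2\le\pi\|F\|_2$. Let $V_j$ be the interval from $(y_{j-1}+y_j)/2$ to $(y_j+y_{j+1})/2$. It has length $w_j$, and $y_j$ divides it into two parts of length at most $\gamma/2$. By Wirtinger's inequality,
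\[
\Big\|F-\sum_jF(y_j)\chi_{V_j}\Big\|_2\le\frac\gamma\pi\|F'\|_2\le\gamma\|F\|_2 .
\]
The triangle inequality gives \eqref{eq:weighted}. The function $\rho$ is bounded above and below by positive constants, and for a separated sequence so are the $w_j$.
\end{proof}

\begin{example}\label{ex}
Let $q\ge1$ be odd and $g(x)=\sqrt2\cos(\pi qx)\chi_{[-1/2,1/2]}(x)$. This function satisfies \eqref{eq:window}, so it is a window by \cite[Theorem 2.1]{AG}. We have $\Phi_{g'}=\pi^2q^2$ almost everywhere, so $\kappa=q$. Let $b$ be constant and $R\in\N$. For $|k|\le R$ put
\[
P_{2k}(x)=(-1)^k\cos2\pi b(x-\tfrac14),\qquad P_{2k+1}(x)=\pm(-1)^k\sin2\pi b(x-\tfrac14),
\]
and let the other $P_n$ vanish. Note that $\sum_k(-1)^kg(x-k)=\sqrt2\cos\pi qx$. Hence, for the appropriate sign, the resulting $f_R\in\pw$ satisfies
\[
f_R(x)=\sqrt2\cos\big(\pi(2b+q)x-\pi b/2\big)\qquad(|x|\le R).
\]
The zeros of this cosine form a progression $\Lambda$ of step $1/(2b+q)$, for which $\gamma=1$. The functions $f_R$ are uniformly bounded and vanish for $|x|\ge R+1$. Thus $\sum_{\Lambda}|f_R(\lambda)|^2$ stays bounded while $\|f_R\|_2\to\infty$, and $\Lambda$ is not a set of sampling.
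\end{example}

\begin{remarks}
(i) Theorem \ref{thm:A} contains \cite[Theorem 1.2]{AG}. Indeed, \eqref{eq:window} at $x=1/4$ forces $m>1/4$. Hence $D/\pi\ge8m\|g\|_\infty\ge\sqrt{32m}>2$, and $\pi\kappa\le\lceil2m\rceil\|g'\|_\infty<D$. On $[k/2,(k+1)/2]$ we have $\rho\le\max\{2,\kappa\}\mu_{k/2}$. So \eqref{eq:AG} implies $\gamma\le\pi\max\{2,\kappa\}/D<1$.

(ii) For $q=1$, reconstruction to machine precision was observed in \cite[Section 5]{AG} for piecewise equispaced sets with step as large as $1/(2\mu_{k/2})$, outside the range of \eqref{eq:AG}. Since $\rho\le2\mu_{k/2}-1$ in this case, Theorem \ref{thm:A} covers these sets.
\end{remarks}

\section{Localization by polynomial multipliers}\label{sec:loc}

After folding, the sampling rates jump at the ends of the arcs. A smooth partition of unity cannot separate the two sides of a jump. The next lemma separates them up to a common weight, at the price of a small increase of the degree.

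\begin{lemma}\label{lem:glue}
Let $r\in4\N$, $A\ge1$ and $d,K,M\in\N$ satisfy
\begin{equation}\label{eq:K}
2^K\ge4rA\max\{1,(2M+1)/d\}.
\end{equation}
For each $r$-arc $\Omega$ there is a polynomial $q_\Omega$, with $|q_\Omega|\le1$ and $\deg q_\Omega\le rdK(K+1)$, such that the following holds. Let $P$ be an $\ell^2$-valued polynomial satisfying \eqref{eq:sym}, and let $s\ge0$. Suppose that for every $r$-arc $\Omega$ we have $\deg(q_\Omega P)\le M$ and
\begin{equation}\label{eq:local}
\|q_\Omega P\|^2\le A\big(s^2+\|q_\Omega P\|^2_{\T\setminus\Omega}\big).
\end{equation}
Then $\|P\|\le Cs$, where $C$ depends only on $r$, $A$ and $K$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Construction.} Following Newman \cite{Ne}, let
\[
p(y)=\prod_{k=0}^K\Big(\frac{y+2^{-k}}{1+2^{-k}}\Big)^K .
\]
For $0\le y\le1$ we have $0<p(0)\le p(y)\le1$ and $|p(-y)|\le p(y)$. If $2^{-K}\le y\le1$, then $y\le2^{-k}\le2y$ for some $0\le k\le K$, and therefore $|p(-y)|\le3^{-K}p(y)$.

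Next let
\[
S(t)=\frac2\pi\int_0^{2\pi t}\frac{\sin^2(d\theta)}{d\sin^2\theta}\cos\theta\;\mathrm d\theta .
\]
This is an odd polynomial of degree $2d-1$ with $S(t+\frac12)=-S(t)$. It increases on $[0,\frac14]$, and $S(\frac14)\le1$ because the Fej\'er kernel has mean one. For $0\le\theta\le1/d$ the integrand is at least $d\sin^2(1)\cos(1)\ge d/3$. Hence $S(t)\ge td$ for $0\le t\le1/(8d)$. Since $K\ge4$, it follows that $|S(t)|\ge2^{-K}$ whenever $\dist(t,\frac12\Z)\ge2^{-K}/d$.

For $0\le k<r/2$ let $\varepsilon_k$ be the sign of $S(t-k/r)$ in the interior of $\Omega$. Define
\[
q_\Omega(t)=\prod_{0\le k<r/2}p\big(\varepsilon_kS(t-k/r)\big),\qquad w(t)=\prod_{0\le k<r/2}p\big(|S(t-k/r)|\big).
\]
The degree of $q_\Omega$ is as claimed. The function $w$ is even, has period $1/r$, and satisfies $p(0)^{r/2}\le w\le1$. Moreover $|q_\Omega|\le w$, and $q_\Omega=w$ on $\Omega$.

Let $E\subset\T$ be the $2^{-K}/d$-neighborhood of $\frac1r\Z$, so that $|E|\le2r2^{-K}/d$. The arc $\Omega$ is the intersection of the half circles $\{\varepsilon_kS(\cdot-k/r)\ge0\}$. At a point outside $\Omega\cup E$, one of the arguments of $p$ in $q_\Omega$ is therefore at most $-2^{-K}$. Thus $|q_\Omega|\le3^{-K}w$ outside $\Omega\cup E$.

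\textbf{Step 2. Summation.} By \eqref{eq:K},
\[
A\|q_\Omega P\|_E^2\le A|E|(2M+1)\|q_\Omega P\|^2\le\tfrac12\|q_\Omega P\|^2 .
\]
So \eqref{eq:local} gives $\|q_\Omega P\|^2\le2A(s^2+9^{-K}\|wP\|^2)$. Since $w|P|$ is invariant under $t\mapsto\frac12-t$,
\[
\|wP\|^2=2\sum_\Omega\|q_\Omega P\|_\Omega^2\le2rAs^2+2rA\,9^{-K}\|wP\|^2\le2rAs^2+\tfrac12\|wP\|^2 .
\]
The lower bound for $w$ completes the proof.
\end{proof}

\section{Windows of short support}\label{sec:B}

If $\supp g\subseteq[-1/2,1/2]$, then $U(t)$ splits into blocks of size two. We first treat a single block on the whole circle. The gaps of a closed set $X\subseteq\T$ are the lengths of the components of its complement.

\begin{lemma}\label{lem:two}
Let $\tau$ be a real Lipschitz function on $\T$. There is $C_0=C_0(\tau)$ with the following property. Let $d_0\ge d_1\ge0$ and $H\ge2$ be integers with $H\ge C_0\log(d_0+H)$. For $i=0,1$, let $X_i\subseteq\T$ be closed with gaps at most $1/(2(d_i+H+1))$, and let $P_i$ be a polynomial of degree at most $d_i$. Then
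\[
\|P_0\|+\|P_1\|\le(d_0+H)^3\Big(\max_{X_0}|P_0-\tau P_1|+\max_{X_1}|P_1+\tau P_0|\Big).
\]
\end{lemma}

\begin{proof}
Put $\sigma_i=d_i+H$ and $\Delta=\sigma_0-d_1$, so that $H\le\Delta\le\sigma_0$. Suppose that $\|P_0\|+\|P_1\|=1$ and that both maxima are at most $\sigma_0^{-3}$. We derive a contradiction when $C_0$ is large. The constants $C$ below depend only on $\tau$.

\textbf{Step 1. Preparations.} Replace $X_i$ by a maximal $1/(8\sigma_0^2)$-separated subset. The gaps grow by at most $1/(4\sigma_0^2)$, so they are at most $1/(2\sigma_i)$. Then delete points for as long as this bound persists. In the end any two consecutive gaps add up to more than $1/(2\sigma_i)$, whence $\#X_i\le4\sigma_i$. Let $L_i$ denote piecewise linear interpolation at the new set $X_i$. Then
\begin{equation}\label{eq:small}
\max_{X_i}|u|\le\sigma_0^{-3}\quad\Longrightarrow\quad\|L_iu\|_\infty\le\sigma_0^{-3},\quad\|(L_iu)'\|_\infty\le16/\sigma_0 .
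\end{equation}

For $u\in H^1(\T)$ define
\[
T_\sigma(u)=\sum_{|k|>\sigma}(k^2-\sigma^2)|\hat u(k)|^2=\int_\sigma^\infty2y\,\|\Pi_yu\|^2dy .
\]
The square root of $T_\sigma$ is a seminorm, and $T_\sigma(u)\le\|\Pi_\sigma u'\|^2$. If $u$ vanishes on $X_i$, Wirtinger's inequality on each gap gives $\sum_k(k^2-\sigma_i^2)|\hat u(k)|^2\ge0$. Equivalently,
\begin{equation}\label{eq:W}
\sum_k|k^2-\sigma_i^2|\,|\hat u(k)|^2\le2T_{\sigma_i}(u)\qquad\text{if }u|_{X_i}=0 .
\end{equation}

If $\phi$ is Lipschitz, $\deg Q\le d$ and $\sigma\ge d+1$, then
\begin{equation}\label{eq:tail}
\|\Pi_\sigma(\phi Q)\|\le\frac{C_\phi}{\sigma-d}\|Q\|,\qquad T_\sigma(\phi Q)\le\frac{C_\phi\,\sigma}{\sigma-d}\|Q\|^2 .
\end{equation}
The first bound follows from Jackson's theorem, by which $\phi$ is uniformly within $C_\phi/(\sigma-d)$ of a polynomial of degree at most $\sigma-d$. For the second, split the integral defining $T_\sigma$ at $2\sigma$. The first bound controls the part over $[\sigma,2\sigma]$. The rest is at most $\|\Pi_{2\sigma}(\phi'Q+\phi Q')\|^2\le C_\phi\|Q\|^2$, by the first bound applied to $Q'$.

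\textbf{Step 2. The channel of higher degree.} Let $F=P_0-\tau P_1$. By \eqref{eq:tail}, $T_{\sigma_0}(F)=T_{\sigma_0}(\tau P_1)\le C\sigma_0/\Delta$. Apply \eqref{eq:W} to $F-L_0F$ and use \eqref{eq:small}. This gives
\[
\sum_k|k^2-\sigma_0^2|\,|\hat F(k)|^2\le C\sigma_0/\Delta .
\]
For $|k|\le\sigma_0-H/2$ we have $|k^2-\sigma_0^2|\ge H\sigma_0/2$. For the other frequencies, \eqref{eq:tail} gives $\|\Pi_{\sigma_0-H/2}F\|^2\le C/\Delta^2\le C/(H\Delta)$. Altogether,
\begin{equation}\label{eq:E}
\sum_k\big(|k^2-\sigma_0^2|+H\sigma_0\big)|\hat F(k)|^2\le\frac{C\sigma_0}\Delta,\qquad\text{in particular}\quad\|F\|^2\le\frac C{H\Delta}.
\end{equation}

\textbf{Step 3. Its effect on the other channel.} Put $\phi=\tau/(1+\tau^2)$ and $v=\phi F$. Then
\begin{equation}\label{eq:elim}
P_1+v=\frac{P_1+\tau P_0}{1+\tau^2}.
\end{equation}
We claim that there is $\tilde v\in H^1(\T)$ such that
\begin{equation}\label{eq:claim}
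\tilde v=v\ \text{on }X_1,\qquad\|\tilde v\|^2\le\frac{C\log\sigma_0}H,\qquad T_{\sigma_1}(\tilde v)\le C\sigma_1\log\sigma_0 .
\end{equation}

If $\sigma_0\le2\sigma_1$, take $\tilde v=v$. By \eqref{eq:E}, and by \eqref{eq:tail} applied to $\phi P_0$ and $\phi\tau P_1$,
\[
T_{\sigma_1}(v)\le(\sigma_0^2-\sigma_1^2)\|v\|^2+T_{\sigma_0}(v)\le2\sigma_0\Delta\frac C{H\Delta}+\frac{C\sigma_0}H\le C\sigma_1 .
\]
The bound for $\|v\|$ follows from \eqref{eq:E} as well.

If $\sigma_0>2\sigma_1$, take $\tilde v=L_1v$. Now $\Delta\ge\sigma_0/2$, so \eqref{eq:E} and the Cauchy--Schwarz inequality give
\[
\Big(\sum_k|\hat F(k)|\Big)^2\le C\sum_k\frac1{|k^2-\sigma_0^2|+H\sigma_0}\le\frac{C\log\sigma_0}{\sigma_0}.
\]
Hence $\|\tilde v\|^2\le\|v\|_\infty^2\le C(\log\sigma_0)/H$. Split $v=v_1+v_2$ with $v_2=\phi\,\Pi_{2\sigma_0}F$. By \eqref{eq:E}, $\|(L_1v_2)'\|\le\|v_2'\|\le C$. If $x<y$ are consecutive points of $X_1$, the interval $[x,y]$ contributes to $\|(L_1v_1)'\|^2$ the amount
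\[
\frac{|v_1(y)-v_1(x)|^2}{y-x}\le2\|v_1\|_\infty\|v_1'\|_\infty\le C\sigma_0\Big(\sum_k|\hat F(k)|\Big)^2\le C\log\sigma_0 .
\]
There are at most $4\sigma_1$ such intervals. Thus $T_{\sigma_1}(\tilde v)\le\|\tilde v'\|^2\le C\sigma_1\log\sigma_0$, and \eqref{eq:claim} is proved.

\textbf{Step 4. Conclusion.} By \eqref{eq:elim}, the bounds \eqref{eq:small} apply to $e=L_1(P_1+v)$. The function $u=P_1+\tilde v-e$ vanishes on $X_1$. Since $\sigma_1^2-k^2\ge H\sigma_1$ for $|k|\le d_1$, inequality \eqref{eq:W} gives
\[
H\sigma_1\|u-\Pi_{d_1}u\|^2\le2T_{\sigma_1}(\tilde v-e)\le C\sigma_1\log\sigma_0 .
\]
Consequently
\[
\|P_1\|\le\|u-\Pi_{d_1}u\|+\|\tilde v\|+\|e\|\le C\Big(\frac{\log\sigma_0}H\Big)^{1/2}\le CC_0^{-1/2}.
\]
By \eqref{eq:E}, $P_0=F+\tau P_1$ obeys a bound of the same form. For large $C_0$ this contradicts $\|P_0\|+\|P_1\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
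\textbf{Step 1. The set $G$ and the blocks.} For $t\in I_0$ put $\tilde g(t)=g(\frac12-|t|)$. By \eqref{eq:window}, $g^2+\tilde g^2=2$ on $I_0$. Fix $r\in4\N$ so large that on each $r$-arc at least one of $g,\tilde g$ has no zeros. Call an $r$-arc $\Omega$ \emph{regular} if $g$ has no zeros on it. Let $G$ be the union of the regular arcs and, for each of the other arcs $\Omega$, of the translate $\Omega\pm\frac12$ that lies in $[-\frac12,\frac12]$. Then $G=-G$, and the sets $G+n/2$ tile $\R$ up to endpoints. If $g$ has no zeros in $I_0$, then $G=I_0$.

Let $f=\sum_nP_ng(\cdot-n/2)\in\pw$, and fix an $r$-arc $\Omega$. Pair each even $n$ with $n'=n+1$ if $\Omega\subseteq[0,\frac14]$, and with $n'=n-1$ otherwise. For $t\in\Omega$, formula \eqref{eq:fold} reads
\[
f(x_n(t))=g(t)P_n(t)+\tilde g(t)P_{n'}(t),\qquad f(x_{n'}(t))=\tilde g(t)P_n(t)-g(t)P_{n'}(t).
\]
If $\Omega$ is regular, put $\tau=\tilde g/g$, $z_n=x_n$ and $z_{n'}=x_{n'}$. Otherwise put $\tau=-g/\tilde g$, $z_n=x_{n'}$ and $z_{n'}=x_n$. In both cases $z_j(\Omega)\subseteq G+j/2$ for all $j$, and on $\Omega$
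\begin{equation}\label{eq:pair}
|P_n+\tau P_{n'}|\le C|f\circ z_n|,\qquad|P_{n'}-\tau P_n|\le C|f\circ z_{n'}| .
\end{equation}
Here and below $C$ depends only on $g$. Extend $\tau$ from $\Omega$ to a real Lipschitz function on $\T$.

\textbf{Step 2. The estimate for one arc.} Let $H=\lceil C_1\log^2B\rceil$ and $M=B+2H$, where $C_1$ is a large constant depending on $g$. Since $\log M\le\log B+\log 2H$, the quotient $H/\log^2M$ tends to infinity with $C_1$, uniformly in $B\ge2$. We choose the constant in the theorem so large that the components of $(G+j/2)\setminus\Lambda$ have length at most $1/(2(b(j)+2H+1))$. The same bound then holds for the gaps of
\[
X_j=\{t\in\Omega:z_j(t)\in\Lambda\}\cup\overline{\T\setminus\Omega}.
\]

Let $q$ be any polynomial with $|q|\le1$ and $\deg q\le H$, and put $Q=qP$. Then $\deg Q_j\le b(j)+H$, and \eqref{eq:pair} also holds for $Q$. For large $C_1$, Lemma \ref{lem:two} applies to each pair $Q_n,Q_{n'}$, with $-\tau$ if $b(n)\ge b(n')$ and with $\tau$ otherwise. Square its conclusion and sum over the pairs. With $s^2=\sum_{\lambda\in\Lambda}|f(\lambda)|^2$, and using \eqref{eq:sob}, we obtain
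\[
\|Q\|^2\le CM^6\Big(s^2+\sum_j\sup_{\T\setminus\Omega}|Q_j|^2\Big)\le CM^6\big(s^2+M\|Q\|_{\T\setminus\Omega}\|Q\|\big).
\]
Therefore $\|Q\|^2\le A(s^2+\|Q\|^2_{\T\setminus\Omega})$ with $A=CM^{14}$.

\textbf{Step 3. Joining the arcs.} Apply Lemma \ref{lem:glue} with these $r,A,M$, with $d=1$, and with the least $K$ that satisfies \eqref{eq:K}. Then $K\le C\log M$, so that $\deg q_\Omega\le C\log^2M\le H$ for large $C_1$. Step 2 now supplies \eqref{eq:local}. We conclude that $\|f\|_2=\|P\|\le C(g,B)\,s$.
\end{proof}

\section{Necessary and sufficient conditions for large bandwidth}\label{sec:C}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\textbf{Step 1. Necessity of (ii).} Assume (i). Condition (ii) is trivial for $\xi'<0$, so let $0\le\xi'<\xi''<\xi$. Choose $L\in\N$ with $L\xi''>\sup\nu$, and put $M=\lfloor N\xi''\rfloor$. The zeros of $\cos2\pi M(x-\frac14)$ form a progression $\Gamma_N$ of step $1/(2M)$. Let $\Gamma_N'\supseteq\Gamma_N$ be its refinement of step $1/(2LM)$, and set
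\[
\Lambda_N=\Gamma_N\cup\big(\Gamma_N'\cap\{\nu>\xi'\}\big).
\]
An open interval $I$ of length $R/N$ contains at least $2MR/N-1$ points of $\Lambda_N$, and at least $2LMR/N-1$ points if $\inf_I\nu>\xi'$. Taking $R$ large, we see that $(\Lambda_N)$ exceeds $\nu$.

Let $f$ be a finite linear combination of functions $\psi_{n,l}$ with $\beta(n)>\xi$, and put $f_N(x)=f(x)\cos2\pi M(x-\frac14)$. The cosine has period one and is invariant under $x\mapsto\frac12-x$. Hence $f_N\in PW^2_{b_N}(g,\R)$ for large $N$. Since $f_N$ vanishes on $\Gamma_N$, (i) gives
\[
\|f_N\|_2^2\le\frac CN\sum_{\lambda\in\Gamma_N'\cap\{\nu>\xi'\}}|f(\lambda)|^2
\]
with $C$ independent of $f$ and $N$. Let $N\to\infty$. The Riemann--Lebesgue lemma on the left and the convergence of Riemann sums on the right yield $\frac12\|f\|_2^2\le2CL\xi''\int_{\{\nu>\xi'\}}|f|^2$. By density, (ii) follows.

\textbf{Step 2. Folding the hypotheses.} From now on assume (ii), and let $(\Lambda_N)$ exceed $\nu$ with constants $c,R,\epsilon$. We may decrease $c$ so that $1/c\ge2(\sup\nu+\epsilon)$. Put $h=\epsilon/5$. Let $r\in4\N$ be such that $\nu$ is constant on the intervals $[i/r,(i+1)/r)$. We fix $r$ in Step 4. Until then all constants are independent of $r$ and $N$, provided that $N$ is large in terms of $r$.

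Fix an $r$-arc $\Omega$ with midpoint $t_0$, and put $V=U(t_0)$ and $\nu_j=\nu(x_j(t_0))$. Let $v\in\ell^2(\Z)$ be supported in $\{\beta>\xi\}$. Apply (ii) to the function for which $P=v\chi_{[t_0,t_0+\delta]}$ on $I_0$, extended by \eqref{eq:sym} with $\varepsilon=1$, and let $\delta\to0$. By \eqref{eq:fold} and the continuity of $U$,
\begin{equation}\label{eq:dom}
a|v|\le|(Vv)_T|,\qquad T=\{j:\nu_j>\xi'\},
\end{equation}
where $a=a(\xi,\xi')$ is the constant in (ii).

Let $Y_j=\{t\in\Omega:x_j(t)\in\Lambda_N\}$. Let $Y$ be a maximal progression of step $c/N$ in the arc $\{t\in\T:\dist(t,\Omega)\ge c/N\}$, and put $X_j=Y_j\cup Y$. Each $X_j$ is $c/N$-separated. For fixed $R'$ and large $N$, an open arc of length $R'/N$ contains at most one endpoint of $\Omega$. It therefore contains at least
\begin{equation}\label{eq:count}
2(R'-R)(\nu_j+\epsilon)-3\ge2R'(\nu_j+4h)
\end{equation}
points of $X_j$. Here $R'$ is chosen large in terms of $R$, $\epsilon$ and $\sup\nu$.

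\textbf{Step 3. A constant mixing matrix.} Let $Q$ be an $\ell^2$-valued polynomial with $\deg Q_n\le N(\beta(n)+h)$. Put $F=VQ$ and $\Sigma^2=\sum_j[F_j]_{X_j}^2$. We show that $\|Q\|\le C\Sigma$ by descending through the frequencies.

Let $\xi\in\{-h,0,h,2h,\dots\}$ and $T=\{j:\nu_j>\xi-2h\}$. If $|k|>N\xi$, then $\hat Q(k)$ is supported in $\{\beta>\xi-h\}$. So \eqref{eq:dom}, for the levels $\xi-h>\xi-2h$, gives
\[
\|\Pi_{N\xi}Q\|^2\le C\sum_{j\in T}\|F_j\|^2 .
\]
For $j\in T$ the count \eqref{eq:count} is at least $2R'(\xi+2h)$. Hence Theorem \ref{thm:OS} applies to $F_j-\Pi_{N(\xi+h)}F_j$ on $X_j$. Estimating the samples of $\Pi_{N(\xi+h)}F_j$ by \eqref{eq:upper}, we get
\[
\|F_j\|\le C\big([F_j]_{X_j}+\|\Pi_{N(\xi+h)}F_j\|\big)\qquad(j\in T).
\]
Since $V$ is an isometry, it follows that
\[
\|\Pi_{N\xi}Q\|\le C\big(\Sigma+\|\Pi_{N(\xi+h)}Q\|\big).
\]
The left side equals $\|Q\|$ for $\xi=-h$ and vanishes for $\xi\ge\sup\beta+h$. A bounded number of iterations gives $\|Q\|\le C\Sigma$.

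\textbf{Step 4. The variable matrix.} By \eqref{eq:upper}, $\sum_j[F_j]_Y^2=[Q]_Y^2\le C\|Q\|_{\T\setminus\Omega}\|Q\|$. By \eqref{eq:osc} and \eqref{eq:upper},
\[
[F_j-(UQ)_j]_{Y_j}\le C\sum_n\omega_r(j-n)\|Q_n\| .
\]
Step 3 and Young's inequality now yield
\[
\|Q\|^2\le C\Big(\sum_j[(UQ)_j]^2_{Y_j}+\|\omega_r\|_{\ell^1}^2\|Q\|^2+\|Q\|_{\T\setminus\Omega}\|Q\|\Big).
\]
Fix $r$ so large that the middle term can be absorbed. Then there is $A\ge1$, independent of $N$ and $\Omega$, such that
\begin{equation}\label{eq:arc}
\|Q\|^2\le A\Big(\sum_j[(UQ)_j]^2_{Y_j}+\|Q\|^2_{\T\setminus\Omega}\Big).
\end{equation}

\textbf{Step 5. Joining the arcs.} In Lemma \ref{lem:glue} take $M=\lceil N(\sup\beta+h)\rceil$ and $d=\lfloor hN/(rK(K+1))\rfloor$. For $N$ large in terms of $K$, we have $(2M+1)/d\le C'K^2$ with $C'$ independent of $K$ and $N$. So \eqref{eq:K} holds for some fixed $K$ and all large $N$, and $\deg q_\Omega\le hN$.

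Let $f=\sum_nP_ng(\cdot-n/2)\in PW^2_{b_N}(g,\R)$ and $s^2=N^{-1}\sum_{\lambda\in\Lambda_N}|f(\lambda)|^2$. Estimate \eqref{eq:arc} applies to $Q=q_\Omega P$. By \eqref{eq:fold}, $|(UQ)_j(t)|^2\le\frac12|f(x_j(t))|^2$, and each $\lambda$ lies in at most two of the intervals $x_j(\Omega)$. Thus \eqref{eq:local} holds. We conclude that $\|f\|_2=\|P\|\le Cs$ with $C$ independent of $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:C} and \eqref{eq:fold}, it suffices to find $a>0$ such that, for every $\xi$, almost every $t\in I_0$ and every non-zero $v$ supported in $\{\beta>\xi\}$,
\begin{equation}\label{eq:goal}
a|v|\le|(U(t)v)_T|,\qquad T=\{j:\nu(x_j(t))>\xi\}.
\end{equation}

(a) Here $T=\{\beta>\xi\}$ contains the support of $Jv$. So \eqref{eq:goal} follows from Lemma \ref{lem:zak}(iii).

(b) Choose $d\in\N$ such that $U(t)_{jn}=0$ for $|j-n|>d$ and all $t\in I_0$. Choose $L>4d+1$ with $(4d+1)\sup\beta\le\epsilon L$. Call $n$ \emph{inner} if $\dist(n,L\Z)>d$, and \emph{outer} otherwise. The inner columns of $U(t)$ with indices in a block $\{iL,\dots,(i+1)L-1\}$ are supported in the rows of that block. They form an $L\times(L-2d-1)$ matrix with orthonormal columns.

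For any such matrix, Gaussian elimination with row pivoting assigns distinct rows to the columns so that, for every $k$, the first $k$ columns and their assigned rows form an invertible matrix. The matrices of this size with orthonormal columns form a compact set. So there is $a_L>0$ such that the rows can always be assigned with all singular values of these square submatrices at least $2a_L$.

Fix $r\in4\N$ with $\|\omega_r\|_{\ell^1}\le a_L$. For each $r$-arc $\Omega$, with midpoint $t_0$, order the inner columns of $U(t_0)$ in each block by decreasing $\beta$ and assign rows as above. In the interior of $x_j(\Omega)$ let $\nu=\sup\beta$ if $\dist(j,L\Z)\le2d$. For the other $j$, let $\nu=\beta(n)$ if row $j$ is assigned to column $n$, and $\nu=0$ if it is not assigned. Then the integral of $2\nu$ over the intervals $I_n$ of a block exceeds the sum of the corresponding $\beta(n)$ by at most $(4d+1)\sup\beta\le\epsilon L$.

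It remains to check \eqref{eq:goal}. Split $v=v^{\rm in}+v^{\rm out}$ into its inner and outer entries. The set $T$ contains every row on which an outer column is supported. Since $v=U(t)^*U(t)v$, this gives $|v^{\rm out}|\le|(U(t)v)_T|$. The set $T$ also contains the rows assigned to the inner $n$ with $\beta(n)>\xi$, and $\|U(t)-U(t_0)\|\le a_L$. Therefore
\[
a_L|v^{\rm in}|\le|(U(t)v^{\rm in})_T|\le|(U(t)v)_T|+|v^{\rm out}|\le2|(U(t)v)_T| .
\]
These two estimates give \eqref{eq:goal}.
\end{proof}

\begin{remarks}
(i) The sets in Step 1 of the proof of Theorem \ref{thm:C} are equispaced on every interval on which $\nu$ is constant. So condition (ii) remains necessary if one considers only maximum gap conditions.

(ii) It is argued in \cite[Example 4.1]{AG}, for the cosine window, that the maximum $\mu_{k/2}$ has to enter the sufficient condition. Theorem \ref{thm:C} confirms this for rates that are constant on $[k/2,(k+1)/2)$. Indeed, $W_\xi$ contains non-zero functions supported in this interval whenever $\xi<\max\{\beta(k),\beta(k+1)\}$. Theorem \ref{thm:B} avoids the maximum by using different rates on the two halves of the interval.
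\end{remarks}

\end{document}
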